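# Negative conductance and capacitive–inductive crossovers in the *ac* transport through an interacting quantum dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the linear admittance of an Anderson quantum dot under a finite *dc* bias, at all frequencies, from series in the tunnel coupling that are proved to converge. The Coulomb repulsion is treated exactly. At weak coupling the imaginary part of the admittance vanishes at no more than eight positive frequencies, and eight crossovers between capacitive and inductive response do occur. For equal barriers that share the *ac* voltage, the conductance is positive at every frequency, including the cotunneling regime. When one barrier takes the whole voltage, the repulsion can make the conductance negative. The negative high-frequency tail found in an earlier decoupling approximation is absent.

---

The response of a resonant tunneling structure to a small *ac* voltage decides whether it can amplify a signal and which circuit can represent it. For a noninteracting level this response is known. It is capacitive or inductive depending on the position of the level, and it can change character with frequency [1]. Both types have been observed in quantum dots [2]. Much less is established when Coulomb repulsion and a *dc* bias are present together.

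Ivanov, Valtchinov and Wille [3] studied that case by truncating the equations of motion for the Green's functions. At temperatures between the level width and the repulsion energy, they reported a conductance that turns negative at high frequency, and two crossovers between capacitive and inductive behavior. Other approaches include a lowest-order master equation [4], numerical renormalization at zero bias [5], and a renormalization group for the Kondo limit [6]. Kubala and Marquardt [7] derived an exact formula at finite bias, in terms of a four-point function that remains to be computed. Dong, Ding and Lei [8] evaluated the admittance numerically at infinite repulsion with an improved decoupling. The convergent construction of the steady state in Ref. [9] requires weak repulsion. None of these works settles the sign of the conductance at all frequencies or bounds the number of crossovers.

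In this work we use the real-time diagram expansion [10] in the form of Saptsov and Wegewijs [11], where the infinite-temperature part is summed exactly. The expansion is theirs. We add a convergence proof that is uniform in frequency, and we use it to answer both questions for the exact model. General error bounds for weak-coupling memory kernels are given in Ref. [12]. The particular obstacle here is the $1/t$ singularity of the wide-band contraction.

We find that the conductance is positive at high frequency. For equal barriers it is positive at all frequencies, unless the *ac* voltage falls entirely on one barrier, in which case it can be negative. The largest possible number of crossovers is eight, whereas it cannot exceed four if the repulsion or the bias is absent.

We set $e=\hbar=k_B=1$. The Hamiltonian is

$$
H=\sum_{rk\sigma}[\epsilon_k+\mu_r(t)]a^\dagger_{rk\sigma}a_{rk\sigma}+H_d+\sum_{r\sigma}(d^\dagger_\sigma c_{r\sigma}+{\rm h.c.}),\qquad H_d=-uN+2u\,n_\uparrow n_\downarrow . \tag{1}
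$$

Here $r=L,R$, $N=n_\uparrow+n_\downarrow$ and $c_{r\sigma}=\sum_kT_{rk}a_{rk\sigma}$. The repulsion is $U=2u\ge0$. Energies are measured from the midpoint of the two addition levels $\epsilon_1=-u$ and $\epsilon_2=u$.

At an initial time $t_0$ the dot is uncorrelated with the leads, whose states have Fermi occupations $f(\epsilon_k)$ at temperature $T>0$. We take $2\pi\sum_k|T_{rk}|^2\delta(\epsilon-\epsilon_k)=\Gamma_re^{-\epsilon^2/W^2}$ with $W\to\infty$, and write $\Gamma=\Gamma_L+\Gamma_R$.

A fraction $\alpha\in[0,1]$ of the *ac* voltage drops on the left barrier:

$$
\mu_r(t)=\mu_r+v_r\,\delta V(t),\qquad v_L=\alpha,\quad v_R=\alpha-1 . \tag{2}
$$

Let $I_r$ be the current from lead $r$ into the dot. As in Ref. [3], the admittance $Y(\Omega)$ is the linear response of $(I_L-I_R)/2$. We use $\delta V\propto e^{-i\Omega t}$, so ${\rm Im}\,Y>0$ is inductive.

Define

$$
x_{rj}=\epsilon_j-\mu_r,\qquad E=3T+U+|\mu_L|+|\mu_R|,\qquad \Lambda=\ln(E/T).
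$$

The letters $c$ and $C$ denote small and large positive constants that depend only on $\Gamma_L/\Gamma_R$, unless stated otherwise. The symbol $\tilde O(X)$ means a quantity bounded by $CX$ times a fixed power of $\Lambda$. The series will converge under the first of the conditions

$$
{\rm (a)}\quad\Gamma\Lambda^2\le cT,\qquad\qquad{\rm (b)}\quad\Gamma\le cT\,(T/E)^3, \tag{3}
$$

and the results on signs hold under the second. Condition (3b) includes the regime in which sequential tunneling is exponentially suppressed and cotunneling dominates.

We first recall the expansion [11]. For an odd operator $x$ and an operator $O$ of parity $|O|$, put

$$
x^qO=xO-(-1)^{|O|}Ox,\qquad x^cO=\tfrac12[xO+(-1)^{|O|}Ox].
$$

For a dot field $x$ and a lead field $y$ one has $[xy,O]=(x^cy^q+x^qy^c)O$. We insert this in the Dyson series of a dot observable and apply Wick's theorem to the leads. Since $y^q1=0$, the later end of every contraction carries $d^q_\sigma$ or $d^{\dagger q}_\sigma$.

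There are two kinds of contraction. The anticommutator of lead fields becomes instantaneous as $W\to\infty$. These contractions sum to the propagator $e^{\mathcal L\tau}$, where

$$
\mathcal L=i[H_d,\,\cdot\,]-\tfrac12\Gamma\mathcal N . \tag{4}
$$

The degree $\mathcal N$ is additive over the spins. It equals $0,1,1,2$ on $1,d_\sigma,d^\dagger_\sigma,z_\sigma$, with $z_\sigma=2n_\sigma-1$. Hence $\|e^{\mathcal L\tau}\|\le1$ in the Hilbert–Schmidt norm.

The commutator of lead fields gives a *line* from a time $t$ to an earlier time $t'$. In one orientation it has $d^q_\sigma$ at $t$, $d^{\dagger q}_\sigma$ at $t'$, and the factor

$$
k_r(t,t')=-\frac i2\Gamma_r\,w(t-t')\,e^{\,i\int_{t'}^t\mu_r},\qquad w(\ell)=\frac{T}{\sinh\pi T\ell}. \tag{5}
$$

In the other orientation the operators are exchanged and the factor is $-k_r(t',t)$. Operators act from the latest time to the earliest, and each crossing of lines gives a minus sign.

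A *block* is a set of lines that cannot be separated by a cut in time. The sum of blocks respects spin rotations and charge conservation. The invariant dot operators are spanned by $1$, $z=N-1$ and $z_\uparrow z_\downarrow$. A block cannot produce the last of these, because its final vertex lowers the degree. Writing $z(t)$ for the expectation value, we therefore have exactly

$$
I_r(t)=-\Gamma_rz(t)+\int_{t_0}^t[A_r(t,t')+B_r(t,t')z(t')]\,dt',\qquad \dot z=I_L+I_R . \tag{6}
$$

Here $A_r+B_rz$ is the result of applying to $z$ all blocks whose latest vertex belongs to lead $r$.

Next we prove convergence. Number the $2n$ vertices of a block backwards in time. Let $\tau_\nu$ be the gap following vertex $\nu$, let $m_\nu\ge1$ be the number of lines over that gap, and let $s=\sum_\nu\tau_\nu$. We claim that

$$
\int d\tau_1\cdots d\tau_{2n-1}\;e^{Ts/2}\sum_{\rm pairings}\|{\rm block}\|\le T\,(C\Gamma\Lambda/T)^n . \tag{7}
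$$

We have $w(\ell)\le\ell^{-1}e^{-\pi T\ell/2}$, and the line lengths add up to $\sum_\nu m_\nu\tau_\nu\ge s$. Each gap thus retains a factor $e^{-Tm_\nu\tau_\nu}$, with a little decay to spare.

Call a line *short* if its ends are consecutive vertices. Since $d^q_\sigma$ and $d^{\dagger q}_\sigma$ anticommute, the two orientations of a short line cancel at $\ell=0$. Its factor $1/\ell$ is therefore replaced by $C\min(E,1/\ell)$, and its gap integral is at most $C\Lambda$. This proves (7) for $n=1$.

For $n\ge2$, consider a maximal run of $M$ vertices $\nu,\dots,\nu+M-1$ that open lines. Vertex $\nu+M$ closes a line and is not the last vertex. Assign the gaps $\tau_\nu,\dots,\tau_{\nu+M}$ to this run. Different runs receive disjoint sets of gaps.

A line opened at $\nu'$ has $1/\ell\le1/(\tau_{\nu'}+\tau_{\nu'+1})$ unless it is short, and only the last line of a run can be short. In that event we integrate its gap separately and omit that gap from the chain of denominators. This is allowed because the other lines of the run also cover $\tau_{\nu+M}$.

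By Hilbert's inequality [13], the kernel $1/(\tau+\tau')$ has norm $\pi$ on $L^2(0,\infty)$. Keeping the exponentials only at the two ends of the chain, the run contributes at most

$$
\frac{C^M\Lambda}{T\sqrt{m_\nu m_{\nu+M}}}\le\frac{C^M\Lambda\sqrt M}{Tm_{\nu+M}},
$$

since $m_{\nu+M}=m_\nu+M-2\le Mm_\nu$. A run consisting of one short line obeys the last bound directly.

Each unassigned gap follows a closing vertex and contributes $1/(Tm_\nu)$. So every closing vertex except the last yields such a factor. At that vertex there are $m_\nu+1\le2m_\nu$ choices of the line to close. There are at most $4^n$ sequences of openings and closings, and (7) follows.

The same proof justifies the wide-band limit. For $W\ge T$ both contractions are bounded by $C\Gamma\ell^{-1}e^{-\pi T\ell/2}$. The anticommutator is a Gaussian of width $1/W$ with bounded integral. For the commutator, integrate by parts and shift the energy contour by $i\pi T/2$. Thus (7) holds, uniformly in $W$, for blocks containing both kinds of contraction. By dominated convergence the anticommutator contractions that are not short disappear, and the short ones give (4).

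The spare decay also allows the damping rate in (4), or the amplitude of $\delta V$, to be complex with modulus below $cT$. By Cauchy's estimate we may expand in either quantity. In particular, a bound of the form (7) holds for the term of total order $\Gamma^n$.

We can now calculate the current. Without damping,

$$
e^{\mathcal L\tau}d_\sigma=(\cos u\tau-iz_{\bar\sigma}\sin u\tau)d_\sigma .
$$

The one-line block therefore contributes $4\,{\rm Re}\int k_r(t,t')h(t-t')\,dt'$, where $h(\tau)=\sum_jp_je^{-i\epsilon_j\tau}$ and $p_{1,2}=(1\mp z)/2$.

Put $g_r(y)=f(y-\mu_r)-\frac12$ and $g=\sum_r\Gamma_rg_r/\Gamma$. Using $\int_0^\infty w(\ell)\sin x\ell\,d\ell=\frac12-f(x)$, the stationary value of $z$ obeys

$$
\sum_jp_j\,g(\epsilon_j)=z/2+\tilde O(\Gamma/T). \tag{8}
$$

For the undriven kernels define $\Sigma_r(\Omega)=\Gamma_r-\int_0^\infty B_r(\ell)e^{i\Omega\ell}d\ell$ and $\Sigma=\Sigma_L+\Sigma_R$. For ${\rm Im}\,\Omega\ge-T/4$, Eq. (7) gives

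$$
|\Sigma_r|\le C\Gamma\Lambda,\qquad|\Sigma_r-\Sigma_r^0|\le C\frac{\Gamma\Lambda^2}{T}(\Gamma+|\Omega|),\qquad\Sigma_r^0=\Gamma_r[1+f(x_{r1})-f(x_{r2})]. \tag{9}
$$

The $\Sigma_r^0\in[\Gamma_r,2\Gamma_r]$ are the known charge relaxation rates [14].

Under (3a) it follows that $|\Sigma-i\Omega|\ge c(\Gamma+|\Omega|)$ for ${\rm Im}\,\Omega\ge-\Gamma/2$. The propagator of the undriven Eq. (6) therefore decays as $e^{-\Gamma t/2}$. A sufficiently weak drive is a small perturbation in the weighted norm of (7). The Neumann series then gives an attracting periodic solution that is analytic in the amplitude.

From now on $z$ and $p_j\ge0$ denote the exact undriven stationary values. Let $\Phi_r(\Omega)$ be the response of the integral in (6) at fixed $z$. Linearizing gives $\delta I_r=\Phi_r\delta V-\Sigma_r\delta z$ and $-i\Omega\,\delta z=\delta I_L+\delta I_R$. Hence

$$
Y=\frac{\Phi_L-\Phi_R}{2}-\frac{(\Sigma_L-\Sigma_R)(\Phi_L+\Phi_R)}{2(\Sigma-i\Omega)} . \tag{10}
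$$

The leading term of $\Phi_r$ is

$$
\Phi_r^{(1)}=2v_r\Gamma_r\sum_jp_jF(x_{rj},\Omega),\qquad F(x,\Omega)=\int_0^\infty w(\ell)\cos x\ell\;\frac{e^{i\Omega\ell}-1}{i\Omega}\,d\ell .
$$

For real $\Omega$,

$$
{\rm Re}\,F=\frac{\sinh(\Omega/T)}{2\Omega[\cosh(\Omega/T)+\cosh(x/T)]},\qquad{\rm Im}\,F=\frac{\lambda(\Omega+x)+\lambda(\Omega-x)-2\lambda(x)}{2\Omega}, \tag{11}
$$

with

$$
\lambda(x)=\frac1\pi{\rm Re}\,\psi\Big(\frac12+\frac{ix}{2\pi T}\Big)=\frac1\pi\int[-f'(y)]\ln|x-y|\,dy+{\rm const}. \tag{12}
$$

Here $\psi$ is the digamma function.

To bound the remainder, note that the response marks one line with the factor $\pm iv_r\int e^{i\Omega s'}ds'$. The integral runs along that line, and $s'$ is the time before the first vertex. For $|{\rm Im}\,\Omega|\le T/4$ its modulus is at most $e^{Ts/4}\min(\ell,2/|\Omega|)$. A marked short line loses its cancellation, but this factor keeps it integrable. The bound (7) is therefore multiplied by

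$$
Cn\,\frac{\ln(2+|\Omega|/T)}{T+|\Omega|},
$$

and the logarithm arises only when the marked line is short.

For real $\Omega\ge E$ and $n\ge2$ the logarithm can be removed. Rotate all gaps by $e^{i\vartheta}$, with $\vartheta=cT/E$. The integrand is analytic, and the spare decay absorbs the growth of the phases and propagators. A marked short line is not the first line, so it now supplies a factor $e^{-\Omega\tau_1\sin\vartheta}$. This reduces the $L^2$ norm at the end of the first chain by $C\sqrt{E/\Omega}$, which compensates the logarithm. In the damping correction to $n=1$, a factor $\Gamma\ell$ removes the singularity altogether. Thus

$$
\Phi_r-\Phi_r^{(1)}=\tilde O\!\left(\frac{\Gamma^2}{T(T+|\Omega|)}\right) \tag{13}
$$

for all real $\Omega$, and in the strip $|{\rm Im}\,\Omega|\le T/4$ for $|\Omega|\le CE$.

We now turn to the conductance.

*Under (3b), ${\rm Re}\,Y>0$ for all $\Omega\ge E$. If moreover $\Gamma_L=\Gamma_R$ and $0<\alpha<1$, with $c$ allowed to depend on $\alpha$, then ${\rm Re}\,Y>0$ for all $\Omega\ge0$.*

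For arbitrary real $Q_L,Q_R$ put

$$
\Psi_r=\Phi_r-\Sigma_r(Q_L+Q_R)+i\Omega Q_r,\qquad\zeta=\frac{\Sigma_L-\Sigma_R}{\Sigma-i\Omega}.
$$

Equation (10) gives

$$
2\,{\rm Re}\,Y=(1-{\rm Re}\,\zeta)\,{\rm Re}\,\Psi_L-(1+{\rm Re}\,\zeta)\,{\rm Re}\,\Psi_R+{\rm Im}\,\zeta\;{\rm Im}(\Psi_L+\Psi_R). \tag{14}
$$

By (9), $\zeta=\tilde O(\Gamma/(\Gamma+\Omega))$, and $|\zeta|\le\frac12$ if $\Omega\ge E$ or $\Gamma_L=\Gamma_R$.

First take $Q_r=0$. Since ${\rm Im}\,\Phi_r$ is odd in $\Omega$, the last term in (14) obeys the bound (13). Both leading terms are nonnegative, and

$$
{\rm Re}\,F\ge\frac{c\,\min(1,e^{(\Omega-|x|)/T})}{T+\Omega}.
$$

This proves positivity for $\Omega\ge E$. For $\Omega\gg E$ the leading conductance is $[\alpha\Gamma_L+(1-\alpha)\Gamma_R]/(2\Omega)$, with relative correction $\tilde O(\Gamma/T)$. The negative tail of Ref. [3] is therefore absent as soon as $\Gamma/T$ is small, up to logarithms.

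Now let $\Gamma_L=\Gamma_R$ and $\xi=\min_{r,j}|x_{rj}|-\Omega$. The level nearest to either chemical potential has $p_j\ge c$, because (8) gives $p_2/p_1\simeq[\frac12+g(\epsilon_1)]/[\frac12-g(\epsilon_2)]$. The leading terms therefore dominate unless

$$
e^{-\xi/T}=\tilde O(\Gamma/T). \tag{15}
$$

This is the cotunneling regime, where we need the order $\Gamma^2$.

In a two-line block the second vertex must turn $z_{\bar\sigma}d_\sigma$ into $2d_{\bar\sigma}d_\sigma$ or $-2d^\dagger_{\bar\sigma}d_\sigma$. Any other outcome is annihilated by the third vertex. Both of these operators commute with $H_d$. Closing the lines in either order gives the current

$$
8\,{\rm Re}\!\int_{t_1>t_2>t_3>t_4}\!\!(-i\sin ut_{12})\Big\{k_r^{14}(k^{23}+k^{32})h(t_{34})+k_r^{13}\big[k^{24}h(t_{34})+k^{42}\bar h(t_{34})\big]\Big\}. \tag{16}
$$

Here $t_1=t$, $t_{12}=t_1-t_2$, $k=k_L+k_R$, $k^{23}=k(t_2,t_3)$, and so on.

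Introduce

$$
\phi_j(y)=(y-\epsilon_j+i0)^{-1},\qquad\theta=\phi_2-\phi_1,\qquad G=\sum_jp_j\phi_j .
$$

Take Fourier components $e^{iy_4t-iy_3t'}$ of the outer line $k_r$ and $e^{iy_1t-iy_2t'}$ of the inner line $k$. At $t_1=0$ the integral in (16) is $\frac i2\theta(y_2+y_3-y_1)K$, where

$$
K=\sum_jp_j\bar\phi_j(y_1)\phi_j(y_3)-\frac{G(y_2)+G(y_3)}{y_2+y_3+i0}.
$$

An unmarked line and a marked line are, respectively,

$$
\Gamma_r\!\int\!\frac{dy}{2\pi}\,g_r(y)e^{iy(t-t')},\qquad v_r\Gamma_r\!\int\!\frac{da}{2\pi}\,\rho_r(a)e^{iat-ibt'} .
$$

Here $b=a+\Omega$, and $\rho_r(a)=[g_r(a)-g_r(b)]/\Omega$ is a probability density.

Multiply $\rho_r$ by a smooth cutoff $\chi_r$ that falls from 1 to 0 between the distances $\xi-2T$ and $\xi-T$ from the interval $[\mu_r-\Omega,\mu_r]$. On its support, $a$ and $b$ are at least $T$ away from each level and on the same side of it as $\mu_r$.

The discarded part of the marked line is bounded by $C\Gamma e^{-\xi/T}(1+T\ell)^{-3}$, as three integrations by parts show. Its contribution to (16), and to the damping correction, is $\tilde O(\Gamma^2T^{-2}e^{-\xi/T})=\tilde O(\Gamma^3/T^3)$.

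The real part of the response averages the frequencies $\pm\Omega$, which amounts to exchanging $a$ and $b$. We therefore write

$$
\langle X\rangle_r=\int da\,\chi_r\rho_r\,\tfrac12[X(a,b)+X(b,a)].
$$

A mark on the outer line gives two contributions to ${\rm Re}\,\Phi_r$. We list them in units of $v_r\Gamma_r\Gamma/\pi$, before averaging, with $\phi_j$ and $\theta$ evaluated at $b$. Damping in the one-line block replaces $G(y)$ by

$$
\frac{y+uz+3i\Gamma/2}{(y+i\Gamma/2)(y+3i\Gamma/2)-u^2},
$$

and gives $\sum_jp_j\phi_j^2+\frac12\theta^2+\frac z2\theta(\phi_1+\phi_2)$. The poles of $K$ in $y_1=y_2$ give $-\theta(\phi_1+\phi_2)\sum_jp_jg(\epsilon_j)-z\theta^2g(-b)$. By (8), their sum to the required order is

$$
\mathcal A=\sum_jp_j\phi_j(b)^2+\theta(b)^2\left[\tfrac12-zg(-b)\right]. \tag{17}
$$

A mark on an inner line of lead $r'$ sets $y_1=a$, $y_2=b$ and $y_3=y_4=y$. All poles in $y$ then lie below the contour. The contribution to ${\rm Re}\,\Phi_r$ is $v_{r'}\Gamma_r\Gamma_{r'}\langle\mathcal S_r\rangle_{r'}/\pi$, where $\mathcal S_r$ is the sum of the residues of $\theta(y+\Omega)K$, each multiplied by the value of $g_r$ at the pole.

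Put

$$
P=\sum_jp_j\phi_j(a)\phi_j(b),\qquad\Theta=\theta(a)\theta(b),\qquad\beta_j=2up_j\phi_j(a)\phi_{3-j}(b).
$$

The residue is $-z\Theta$ at $y=-b$, $\beta_j/\Omega$ at $y=\epsilon_j$, and $(-1)^j(p_j\Theta-P)-\beta_j/\Omega$ at $y=\epsilon_j-\Omega$. Thus

$$
\mathcal S_r=\sum_j\left[(-1)^j(p_j\Theta-P)\,g_r(\epsilon_j-\Omega)+\beta_j\frac{g_r(\epsilon_j)-g_r(\epsilon_j-\Omega)}{\Omega}\right]-z\Theta\,g_r(-b). \tag{18}
$$

Under (15) we may replace $g_r(\epsilon_j\mp\Omega)$ by $g_r(\epsilon_j)$. The terms with $\beta_j$ are negligible, since $|\beta_j|\le C(T+\Omega)/T^2$ and the difference quotient is at most $Ce^{-\xi/T}/(T+\Omega)$. Similarly, ${\rm Re}\,\Sigma_r=\Sigma_r^0+\tilde O(\Gamma^2/T)$.

Now choose $Q_r=v_r\Gamma_r\langle P\rangle_r/\pi$. We have

$$
\Phi_r^{(1)}=\frac{iv_r\Gamma_r}{\pi}\int\rho_r\,[G(b)-\bar G(a)]\,da,
$$

so $i\Omega Q_r$ cancels the imaginary part of $\Phi_r^{(1)}$ apart from the discarded tail. That tail is a difference of Hilbert transforms at points $\Omega$ apart, of size $C\Gamma\Omega T^{-2}e^{-\xi/T}$. Together with (9), (13) and oddness in $\Omega$, this gives ${\rm Im}\,\Psi_r=\tilde O(\Gamma^2\Omega/T^3)$. The last term in (14) is therefore $\tilde O(\Gamma^3/T^3)$.

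Collecting the real parts, we obtain for any barriers in the regime (15)

$$
{\rm Re}\,\Psi_r={\rm Re}\,\Phi_r^{(1)}+\frac{\Gamma_r}{\pi}\Big[\Gamma v_r\langle\mathcal A\rangle_r-\sum_{r'}\Gamma_{r'}v_{r'}\langle P+\kappa_r\Theta\rangle_{r'}\Big]+\tilde O(\Gamma^3/T^3), \tag{19}
$$

where

$$
\kappa_r=p_1g_r(\epsilon_1)-p_2g_r(\epsilon_2)+zg_r(-b).
$$

Equations (14) and (19) give the cotunneling conductance at finite frequency and bias, including the case of a level inside the bias window. Earlier cotunneling calculations for zero or low frequency are found in Ref. [15].

For equal barriers, Eq. (8) leaves four cases. Up to $\tilde O(\Gamma/T)$, and for $b$ in either average, they are:

| Chemical potentials | $\lvert z\rvert$ | $\kappa_r$ |
|---|---|---|
| both above, or both below, the two levels | $1$ | $0$ |
| both between the levels | $0$ | $1/2$ |
| one above and one below both levels | $0$ | $0$ |
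| exactly one between the levels | $1/3$ | in $[1/3,2/3]$ for that lead, $0$ for the other |

In every case $0\le\kappa_r\le1-|z|$, while $\frac12-zg\ge\frac12(1-|z|)$. Also $P$ and $\Theta$ are nonnegative on the support of the cutoff. Using $2XX'\le X^2+X'^2$, we find

$$
\langle P+\kappa_r\Theta\rangle\ge0,\qquad\big\langle\mathcal A-\tfrac12(P+\kappa_r\Theta)\big\rangle\ge\tfrac12\Big\langle\sum_jp_j\phi_j(b)^2\Big\rangle\ge c/E^2,
$$

with errors $\tilde O(\Gamma/T^3)$. Since $v_L>0>v_R$, both ${\rm Re}\,\Psi_L$ and $-{\rm Re}\,\Psi_R$ are at least $c\Gamma^2/E^2-\tilde O(\Gamma^3/T^3)$. Under (3b) this is positive, and (14) completes the proof.

The restriction $0<\alpha<1$ is necessary.

*Take $\alpha=1$, $\Gamma_L=\Gamma_R$, $\mu_L=0$, $\mu_R=-u$ and $\Gamma=T(T/U)^4$. Then, as $T/U\to0$,*

$$
Y(0)=-\frac{4\Gamma^2}{49\pi UT}\,[1+O(T/U)]. \tag{20}
$$

Equations (17) and (18) require only the driven lead to be off resonance, so they still apply, with $\xi=u$. The term $\Phi_L^{(1)}$ is exponentially small and $\Phi_R^{(1)}=0$. Every second-order term is $O(\Gamma^2/U^2)$, except the one containing $\beta_1g_R'(\epsilon_1)\simeq(-2p_1/u)(-1/4T)$.

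Equations (8) and (9) give $p_1\simeq4/7$ and $\Sigma_L/\Sigma\simeq4/7$. Hence $\Phi_R\simeq\Gamma^2/(7\pi UT)$. Inserting this in $Y(0)=(\Sigma_R\Phi_L-\Sigma_L\Phi_R)/\Sigma$ gives (20).

By continuity the conductance stays negative over an interval of frequencies. For $U=0$ the Landauer formula gives $Y(0)>0$ for every $\alpha$, so the effect is due to the repulsion. Raising $\mu_L$ lowers the renormalized level [16] and moves it out of the bias window. A related mechanism is known in double dots [17].

We next consider the imaginary part of the admittance.

*Under (3b), ${\rm Im}\,Y$ has at most eight zeros in $\Omega>0$, counted with multiplicity. It has at most four if $U=0$ or $\mu_L=\mu_R$. There is a symmetric junction for which it changes sign eight times.*

Consider the even function

$$
\Xi(\Omega)=\frac{|\Sigma-i\Omega|^2\,{\rm Im}\,Y}{\Gamma\,\Omega}.
$$

Replacing complex conjugation by $\Omega\to-\Omega$ continues it analytically to the strip $|{\rm Im}\,\Omega|<T/4$. In a slightly narrower strip, for $|\Omega|\le CE$, Eqs. (9)–(13) give $\Xi=\Xi_0+\tilde O(\Gamma/T)$. The leading part is

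$$
\Xi_0(\Omega)=\sum_{i=1}^8q_i\,[\lambda(\Omega-y_i)-\lambda(y_i)]. \tag{21}
$$

The eight points $y_i$ are $\pm x_{rj}$. Their weights are $q_i=|v_r|\Gamma_rp_j/(2\Gamma)\ge0$, and $\sum_iq_i\ge c$. By Cauchy's estimate and (3b), $\Xi''-\Xi_0''$ is bounded in a strip by $\delta/E^2$, where $\delta\to0$ with the constant in (3b).

The asymptotic expansion of $\psi$ provides an absolute constant $K_0\ge4$ such that $\lambda'(x)\ge c/x$ and $\lambda''(x)\le-c/x^2$ for $x\ge K_0T$. Put $\Omega_1=K_0E$. Then (11) and (13) show that ${\rm Im}\,Y>0$ for $\Omega\ge\Omega_1$, and we have $\Xi'(\Omega_1)>0>\Xi''(\Omega_1)$.

Consequently $\Xi''$ vanishes between the last zero of $\Xi'$ and $\Omega_1$, and likewise on the negative side. By Rolle's theorem, $\Xi''$ has at least as many zeros in $[-\Omega_1,\Omega_1]$ as $\Xi$ does. It suffices to show that this number is at most 16.

We use the total positivity of the kernel $-f'$, following the classical method of Ref. [18]. Set $T=1$. We claim that a function

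$$
\Delta(\Omega)=\sum_{i=1}^m\tilde q_i\,\lambda''(\Omega-\tilde y_i)-\tilde q_0, \tag{22}
$$

with distinct $\tilde y_i$ and nonnegative coefficients that are not all zero, has at most $2m$ real zeros.

Suppose it has zeros $\Omega_l$ of orders at least $n_l$, with $\sum_ln_l=2m+1$. Choose a nontrivial real combination $\eta(y)$ of the $2m+1$ functions $\partial_\Omega^k[-f'(\Omega-y)]_{\Omega=\Omega_l}$, $0\le k<n_l$, that has a double zero at every $\tilde y_i$. This is possible because there are only $2m$ conditions.

With $X=e^y$, the function $\eta/X$ is a combination of the powers $(X+e^{\Omega_l})^{-2-k}$. It is therefore the Laplace transform of $\tau\sum_lP_l(\tau)\exp(-\tau e^{\Omega_l})$, with polynomials $P_l$ of degree less than $n_l$.

Two forms of Descartes' rule now apply [19]. Such an exponential sum has at most $\sum_ln_l-1$ real zeros. Also, the number of real zeros of a Laplace transform, counted with multiplicity, does not exceed the number of sign changes of the original. Hence $\eta$ has no zeros besides the prescribed double ones, and we may take $\eta\ge0$.

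Apply the same combination of derivatives to $\Delta$. Using (12) and two integrations by parts, we obtain

$$
0=-\frac1\pi\sum_{i=1}^m\tilde q_i\int\frac{\eta(y)\,dy}{(y-\tilde y_i)^2}-\tilde q_0\int\eta(y)\,dy<0 .
$$

This contradiction proves the claim.

To transfer the count to $\Xi''$, suppose that there is a sequence of parameters with $\delta\to0$ and more than 16 zeros. Pass to a subsequence on which each difference $y_i-y_{i'}$ converges or diverges. This divides the points into clusters. At distances greater than $K_0$ from all the points we have $\Xi_0''\le-c/E^2$, so $\Xi''$ has no zeros there.

Near a cluster containing a point $y_*$, shift the origin to $y_*$ and divide $\Xi''$ by

$$
\sum_{i\in{\rm cluster}}q_i+\sum_{i\notin{\rm cluster}}\frac{q_i}{(y_i-y_*)^2}\ \ge\ \frac{c}{E^2}.
$$

Along a further subsequence, the quotient converges locally uniformly in the strip to a function of the form (22). The distant points supply $\tilde q_0$, and the error term vanishes.

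By Hurwitz's theorem, a cluster of $m$ points eventually carries at most $2m$ real zeros. The total is at most 16, which is a contradiction. If $U=0$ or $\mu_L=\mu_R$, the points coincide in pairs and the bound is halved.

To attain eight, take $\Gamma_L=\Gamma_R$ and $\alpha=\frac12$. In any energy unit, let $U=8$, $\mu_L=-1$ and $\mu_R=-5$. Then

$$
(x_{R1},x_{L1},x_{L2},x_{R2})=(1,-3,5,9).
$$

Letting first $\Gamma\to0$ and then $T\to0$ gives $p_1=2/3$, $p_2=1/3$ and

$$
\Xi_0\to\frac1{24\pi}\ln\left[(1-\Omega^2)^2\Big(1-\frac{\Omega^2}9\Big)^2\Big|1-\frac{\Omega^2}{25}\Big|\,\Big|1-\frac{\Omega^2}{81}\Big|\right].
$$

This limit is $-\infty$ at $\Omega=1,3,5,9$ and positive at $\Omega=2,4,7,10$. For a fixed small $T$ and sufficiently small $\Gamma$, there are therefore seven sign changes between 1 and 10.

At the origin $\Xi_0$ vanishes. At fixed $T$, Eq. (10) gives

$$
\Xi(0)=-\frac{(\Sigma_L^0-\Sigma_R^0)\,[\Phi_L^{(1)}(0)+\Phi_R^{(1)}(0)]}{2\Gamma}+O(\Gamma^2).
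$$

For small $T$, $\Sigma_L^0-\Sigma_R^0\simeq\Gamma/2$. The square bracket is negative, because it is dominated by the nearest threshold $x_{R1}$ and $v_R<0$. Thus $\Xi(0)>0$, and an eighth sign change lies between 0 and 1. All these inequalities persist under small changes of the parameters.

Equation (10) also clarifies the question of an equivalent circuit. To leading order in $\Gamma$, at frequencies comparable to $\Gamma$, it is a constant plus one relaxation pole. This is a resistor in parallel with a series $RL$ or $RC$ branch. At high frequency, however, ${\rm Im}\,Y$ decays as $\Omega^{-1}\ln\Omega$. No finite circuit reproduces that, in agreement with the conclusion of Ref. [3].

For experiment, seven of the crossovers lie on the scale of the thresholds $|x_{rj}|$, which is hundreds of GHz for energies in the meV range. The upper ones require very low temperature. The eighth should be easier to reach. It occurs at $\Omega\simeq[2\Xi(0)/|\Xi_0''(0)|]^{1/2}$, which is of order $\sqrt{\Gamma T}$ when the nearest threshold is a few times $T$. With equal barriers it requires both repulsion and bias, since otherwise $\Sigma_L^0=\Sigma_R^0$.

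Some limitations should be stated. We have not computed the constants in (3), and (3b) is stronger than $\Gamma\ll T$. Our results do not cover the Kondo regime, and we have not determined the sign of the conductance below $\Omega=E$ for unequal barriers. As in Ref. [3], displacement currents through geometric capacitances are omitted. They would add to ${\rm Im}\,Y$ and could change the number of crossovers.

In conclusion, we have given a convergent representation of the admittance of a biased Anderson dot, with errors controlled at all frequencies. At weak coupling the maximal number of capacitive–inductive crossovers is exactly eight. The repulsion produces no negative high-frequency tail. For equal barriers the conductance is positive at all frequencies when both barriers share the *ac* voltage, and it can be negative when one barrier takes all of it.

---

[1] Y. Fu and S. C. Dudley, Phys. Rev. Lett. **70**, 65 (1993).

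[2] T. Frey *et al.*, Phys. Rev. B **86**, 115303 (2012).

[3] T. Ivanov, V. Valtchinov, and L. T. Wille, arXiv:cond-mat/9405014.

[4] C. Bruder and H. Schoeller, Phys. Rev. Lett. **72**, 1076 (1994).

[5] M. Sindel, W. Hofstetter, J. von Delft, and M. Kindermann, Phys. Rev. Lett. **94**, 196602 (2005).

[6] S. Y. Müller, M. Pletyukhov, D. Schuricht, and S. Andergassen, Phys. Rev. B **87**, 245115 (2013).

[7] B. Kubala and F. Marquardt, Phys. Rev. B **81**, 115319 (2010).

[8] B. Dong, G. H. Ding, and X. L. Lei, arXiv:1411.5747.

[9] H. D. Cornean, V. Moldoveanu, and C.-A. Pillet, Commun. Math. Phys. **331**, 261 (2014).

[10] H. Schoeller and G. Schön, Phys. Rev. B **50**, 18436 (1994).

[11] R. B. Saptsov and M. R. Wegewijs, Phys. Rev. B **86**, 235432 (2012); **90**, 045407 (2014).

[12] J. Agerskov and F. Nathan, arXiv:2603.04504.

[13] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities* (Cambridge University Press, 1952), Chap. IX.

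[14] J. Splettstoesser, M. Governale, J. König, and M. Büttiker, Phys. Rev. B **81**, 165318 (2010).

[15] E. V. Sukhorukov, G. Burkard, and D. Loss, Phys. Rev. B **63**, 125315 (2001); A. Thielmann, M. H. Hettler, J. König, and G. Schön, Phys. Rev. Lett. **95**, 146806 (2005).

[16] F. D. M. Haldane, Phys. Rev. Lett. **40**, 416 (1978); J. Splettstoesser, M. Governale, and J. König, Phys. Rev. B **86**, 035432 (2012).

[17] B. Wunsch, M. Braun, J. König, and D. Pfannkuche, Phys. Rev. B **72**, 205319 (2005).

[18] S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968).

[19] G. Pólya and G. Szegő, *Problems and Theorems in Analysis II* (Springer, 1976), Part V, Chap. 1.
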